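# Competing with Fully Adaptive Search in the Gaussian Pandora's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal 4-approximation for the Correlated Pandora's Problem, due to Bansal, Huang, and Zhu (2025), is measured against policies that open the boxes in a fixed order. We study the unrestricted optimum under arbitrary Gaussian correlation, the standard model of Bayesian optimization. Here a fixed order can lose a factor of $n^{1-\varepsilon}$ on $n$ boxes. For unit costs, we give a polynomial-time $\tilde O(n^{1/3})$-approximation to the optimal fully adaptive policy. We also show that any target that such a policy can reach with $n^\kappa$ openings can be reached in polynomial time, with essentially the same probability, using $O(n^{\sqrt{2\kappa}})$ openings. Under the Hypergraph Dense versus Random conjecture, a ratio of $n^{1/4-\varepsilon}$ is impossible, and $n^{\sqrt\kappa-\varepsilon}$ openings are insufficient for every $\kappa\le 1/4$.

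## 1 Introduction

An experiment often matters most for what it says about the experiments not yet run. Consider a laboratory screening a large library of catalysts. After a promising assay, it turns to chemically similar candidates, and after a poor one, it abandons a whole family. A good plan uses each result to choose the next assay. How close to the best plan can an efficient algorithm get?

In the Pandora's Problem of Weitzman (1979), each of $n$ boxes holds a random volume that can be inspected at a cost. A policy opens boxes one at a time and eventually takes an opened box. It pays the opening costs plus the volume taken. Weitzman found the optimal policy for independent volumes.

**Correlated Pandora's Problem.** Chawla et al. (2020) allowed arbitrary correlation. Their benchmark is the best *partially adaptive* policy, which fixes the order of the boxes and only adapts its stopping time. Bansal, Huang, and Zhu (2025) obtained the optimal ratio of 4 for this benchmark. The laboratory, however, follows a *fully adaptive* policy. The two optima can differ by a factor of $n^{1-\varepsilon}$, even for jointly log-normal volumes (Proposition 11).

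**Connection to Bayesian Optimization.** In applications, correlation is commonly described by a Gaussian process. Pandora's Problem with a Gaussian prior is cost-aware Bayesian optimization on a finite set of candidates (Xie et al., 2024; Scully and Terenin, 2025). Its optimal policy solves a dynamic program over posteriors, which practical methods replace with heuristics. To our knowledge, neither a sublinear approximation ratio nor hardness of approximation was known for general covariance matrices.

### 1.1 Previous Approaches Using Scenarios and Indices

Chawla et al. (2023) gave an $O(\log m)$-approximation to the fully adaptive optimum when the distribution is a list of $m$ scenarios. Sampling does not extend this to Gaussian priors. In a finite sample from a continuous distribution, one box identifies the scenario, so the sampled instance is far easier than the real one.

Weitzman's rule can be applied to correlated boxes, and Gergatsouli and Tzamos (2023) proved a constant ratio for it against partially adaptive policies. Xie et al. (2024) turned the rule into an acquisition function for Bayesian optimization. Such an index looks at the marginal distribution of one box. It does not credit a box for what it reveals about the others.

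### 1.2 Our Results and Techniques

In the *Gaussian Pandora's Problem*, every box has cost 1. Each volume is a strictly monotone function of one coordinate of a Gaussian vector with an arbitrary known covariance matrix. Opening every box gives ratio $n$.

**Theorem 1.** *The Gaussian Pandora's Problem has a randomized polynomial-time algorithm with the following guarantee. If a fully adaptive policy opens $N^*$ boxes and takes volume $V^*$, then*
$$\mathbf E[\mathrm{ALG}]\le O(n^{1/3}\log^{10}n)\cdot\mathbf E[N^*]+19\cdot\mathbf E[V^*].$$

The core is *threshold search*, in which a box is good if its Gaussian coordinate reaches a given threshold, and the goal is to open a good box.

**Theorem 2.** *Fix an integer $R\ge1$. There is a randomized polynomial-time algorithm that, given an instance of threshold search and $1\le k\le n$, opens*
$$O\Big(n^{1/R}\,(k\log^9 n)^{(R-1)/2}\,\log n\Big)$$
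*boxes. Its success probability is at least that of every fully adaptive policy with $k$ openings, minus $1/n$. This holds even if the competing policy may make $k$ arbitrary linear measurements and then name a box.*

For $k=n^\kappa$, the choice $R=\lceil\sqrt{2/\kappa}\,\rceil$ gives $O(n^{\sqrt{2\kappa}})$ openings. The square root in the exponent is necessary, assuming a conjecture of Chlamtáč, Dinitz, and Makarychev (2017).

**Theorem 3.** *Assume the Hypergraph Dense versus Random conjecture, and fix $\varepsilon>0$.*

*(a) The Gaussian Pandora's Problem has no polynomial-time $n^{1/4-\varepsilon}$-approximation, even for jointly log-normal volumes.*

*(b) Fix $0<\kappa\le1/4$. No polynomial-time algorithm with $n^{\sqrt\kappa-\varepsilon}$ openings succeeds with probability at least $1/2$ on every instance of threshold search in which some policy with $n^\kappa$ openings succeeds with probability at least $1-1/n$.*

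Under the conjecture, these theorems determine the best exponent for threshold search within a factor of $\sqrt2$. They leave the approximation exponent open between $1/4$ and $1/3$. Our analysis uses unit costs, and unequal costs add a factor of $c_{\max}/c_{\min}$ to the ratio.

**Flattening and Anchors.** We first open boxes until no box is strongly correlated with many others. If a few measurements can still predict many promising boxes, then a sizable share of those boxes correlate with a single *anchor* box. We search the anchor's neighborhood recursively. This is a linear-algebraic version of removing high-degree vertices and guessing a vertex of the optimum, an idea from the log-density method (Bhaskara et al., 2010; Chlamtáč, Dinitz, and Makarychev, 2017).

**Replay.** An adaptive policy has no fixed set of measurements for us to guess. We replace an initial segment of its observations by a fixed transcript, which also fixes its measurements during that segment. We cut the segment at a point where these measurements already single out a group of boxes, but their outcomes have barely moved those boxes' values.

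**A Margin from Noise.** Replay perturbs the values slightly, and this could ruin a policy that only just reaches its threshold. Running any policy on a suitably noisy copy of the instance makes it exceed the threshold by $\Omega(1/\sqrt{\log n})$, at a constant-factor loss in probability.

| Work | Distribution | Benchmark | Ratio |
|---|---|---|---|
| Bansal, Huang, and Zhu (2025) | arbitrary | partially adaptive | $4$ |
| Chawla et al. (2023) | $m$ listed scenarios | fully adaptive | $O(\log m)$ |
| **Theorem 1** | Gaussian, unit costs | fully adaptive | $\tilde O(n^{1/3})$ |
| **Theorem 3** (conditional hardness) | Gaussian, unit costs | fully adaptive | $n^{1/4-\varepsilon}$ |

## 2 Preliminaries

### 2.1 Gaussian Pandora's Problem

Let $g$ be a standard Gaussian vector. Each box $i\in[n]$ has a known unit vector $a_i$, a *value* $X_i=\langle a_i,g\rangle$, and a *volume* $v_i=\varphi_i(X_i)$. The function $\varphi_i:\mathbb R\to[0,\infty)$ is known, continuous, and strictly decreasing. Means and variances are absorbed into $\varphi_i$, and an increasing function is handled by negating $a_i$.

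Opening box $i$ costs 1 and reveals $v_i$, and hence $X_i$. A fully adaptive policy chooses each box, and when to stop, using everything it has seen. It must take an opened box. Algorithms may use real arithmetic, draw Gaussian samples, and invert the functions $\varphi_i$.

In threshold search, we are given $\theta_i\in[-\infty,\infty]$. Box $i$ is *good* if $X_i\ge\theta_i$, and an algorithm *succeeds* if it has opened a good box.

**Residual Vectors.** Let $H$ be the history of an algorithm, and let $W$ be the span of the vectors of its opened boxes. The *residual vector* $b_i$ is the projection of $a_i$ onto $W^\perp$. Thus $\|b_i\|\le1$, and these norms never increase. Given $H$, the component of $g$ in $W$ is known, and the component in $W^\perp$ is standard Gaussian. The posterior is therefore an instance of the same kind, with vectors $b_i$ and thresholds $\theta_i-\mathbf E[X_i\mid H]$.

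### 2.2 Probing Strategies

A *$k$-probe strategy* adaptively chooses at most $k$ arbitrary vectors $u$ and learns $\langle u,g\rangle$ for each. It may use private randomness. It then names a box $I$. It *wins in $C$ with margin $h$* if $I\in C$ and $X_I\ge\theta_I+h$. Every policy with $k$ openings gives such a strategy.

Let $w_H(C,h)$ be the supremum, over $k$-probe strategies, of the probability of winning in $C$ with margin $h$ conditioned on $H$. We omit $H$ when it is clear. If $E$ is the winning event of any fixed strategy, then by definition every history satisfies
$$w_H(C,h)\ge\Pr[E\mid H].\tag{1}$$

## 3 Fixed-Subspace Case

We first develop the tools needed against a strategy whose probes span a fixed subspace. Section 4 reduces adaptive strategies to this case.

### 3.1 Flattening

Let $N$ be a positive integer. A set $C$ of boxes is *$N$-flat* if
$$\sum_{i\in C}\langle b_i,b_j\rangle^2\le N\qquad\text{for every }j\in C.$$

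> **Flatten$(C,N)$**
>
> While some $j\in C$ violates this inequality, open box $j$ and update the residual vectors.

**Lemma 4.** *All calls to Flatten$(C,N)$ together open at most $|C|/N$ boxes, even if other boxes are opened between the calls.*

*Proof.* The potential $\sum_{i\in C}\|b_i\|^2$ is at most $|C|$ and never increases. Opening a violating box $j$ lowers it by $\sum_{i\in C}\langle b_i,b_j\rangle^2/\|b_j\|^2>N$. ∎

### 3.2 Anchors and Blocks

For each *anchor* $j\in C$, sort the boxes $i\in C$ by decreasing $\langle b_i,b_j\rangle^2$. Cut the list into consecutive pieces of size $N$, where the last piece may be smaller. The pieces obtained from all anchors are the *$N$-blocks* of $C$. There are at most $n^2$ of them.

**Lemma 5.** *Let $C$ be $N$-flat, and let $p_i\ge0$ be weights on $C$ with total $p$. Suppose that an orthogonal projection $P$ of rank $d$ satisfies $\|Pb_i\|^2\ge\lambda$ whenever $p_i>0$. Then some $N$-block has weight at least*
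$$\frac{p\lambda^2}{d\,(2+\ln n)}.$$

*Proof.* Let $A=\sum_i p_ib_ib_i^{\mathsf T}$. By Cauchy–Schwarz, $p\lambda\le\operatorname{tr}(PA)\le\sqrt d\,\|A\|_F$. Since
$$\|A\|_F^2=\sum_jp_j\sum_ip_i\langle b_i,b_j\rangle^2,$$
some anchor $j$ has $\sum_ip_i\langle b_i,b_j\rangle^2\ge p\lambda^2/d$.

In the first block of this anchor, $\langle b_i,b_j\rangle^2\le1$. A box in block $t+1$ is preceded by $tN$ boxes, so flatness gives $\langle b_i,b_j\rangle^2\le1/t$. Hence the sum is at most $1+\sum_{t<n}1/t\le2+\ln n$ times the largest block weight. ∎

### 3.3 Brief Discussion on Adaptive Probes

This subsection is informal and ignores logarithms. Let $p_i$ be the probability that the strategy wins with box $i$. Lemma 5 suggests that one block carries a $1/k$ share of the winning probability, so about $k$ blocks should recover all of it.

Consider three levels, with $k\le n^{1/3}$. We flatten $[n]$ for block size $n^{2/3}/k$. We then flatten $k$ of its blocks for block size $n^{1/3}/k$. Finally, we open $k^2$ of the small blocks completely. Each level uses $kn^{1/3}$ openings.

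**First Attempt: Averaging over Transcripts.** An adaptive strategy uses a different subspace on each run. Their union can span the whole space, so Lemma 5 does not apply with $d=k$.

**Second Attempt: Fixing the Whole Transcript.** Conditioning on all observations fixes the subspace. It also conditions on the luck that made the named box good, which the real instance need not share.

**Final Solution: Fixing a Prefix.** The direction of a probe is determined before its outcome. We therefore fix outcomes only until just before the probe at which a noticeable part of the winning box's variance has been measured. A dyadic decomposition of time lets us choose both this moment and the anchor while losing only one factor of $k$.

## 4 General Case

Fix $R$ and $k$, and assume that $n$ exceeds a sufficiently large constant. Define
$$\zeta=n^{-R-2},\qquad L=\lceil\ln(n/\zeta)\rceil,\qquad \Delta=\frac1{4R\sqrt{2L}},\qquad\delta=\frac{\Delta^2}{2L},$$
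$$\ell=1+\lfloor\log_2(k+1)\rfloor,\qquad K=\frac{2(k+1)\ell^3(2+\ln n)}{\delta^2},\qquad T=\lceil KL\rceil.$$
Here $\zeta$ is an error probability, and $\Delta$ is the margin spent at each level of the recursion. Note that $6K\le T=O(k\log^9n)$.

### 4.1 Creating a Margin

**Lemma 6.** *Before any box is opened, $w(C,R\Delta)\ge\big(w(C,0)-\zeta\big)/7$.*

*Proof.* Take a strategy that wins in $C$ with margin 0 with probability $\mu$. Let $\Theta=\sqrt{2L}$, $\sigma=1/(2\Theta)$, and $\rho=\sqrt{1-\sigma^2}$. Privately draw a standard Gaussian vector $z$, and set
$$g'=\rho g+\sigma z,\qquad z'=\sigma g-\rho z.$$
Then $g'$ and $z'$ are independent standard Gaussian vectors, and $g=\rho g'+\sigma z'$. Run the strategy on $g'$. Each probe of $g'$ needs one probe of $g$.

The probability that some $\langle a_i,g'\rangle$ exceeds $\Theta$ is at most $ne^{-L}\le\zeta$. So with probability at least $\mu-\zeta$, the named box satisfies $I\in C$, $\langle a_I,g'\rangle\ge\theta_I$, and $\theta_I\le\Theta$.

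Given $g'$ and $I$, the variable $\langle a_I,z'\rangle$ is standard Gaussian, so it is at least 1 with probability more than $1/7$. In that case, since $1-\rho\le\sigma^2$,
$$X_I\ge\rho\theta_I+\sigma\ge\theta_I-\sigma^2\Theta+\sigma=\theta_I+R\Delta.\qquad∎$$

### 4.2 Replay

**Lemma 7.** *Suppose that $C$ is $N$-flat after history $H$. For every $h\ge0$, some $N$-block $B$ of $C$ satisfies*
$$w_H(B,h)\ge\frac{w_H(C,h+\Delta)-\zeta}{K}.$$

*Proof.* We work in the posterior instance and absorb $h$ into the thresholds. Thus $g$ is standard Gaussian, and the vectors are $b_i$. Fix a strategy, and let
$$E=\{I\in C,\ \langle b_I,g\rangle\ge\theta_I+\Delta\},\qquad\mu=\Pr[E].$$
It suffices to find a block $B$ and a strategy that achieves $I\in B$ and $\langle b_I,g\rangle\ge\theta_I$ with probability at least $(\mu-\zeta)/K$. We may assume $\mu>\zeta$. If some $i\in C$ has $\theta_i\le0$, then naming $i$ works with probability at least $1/2$. So assume that all thresholds in $C$ are positive.

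We may pad $g$ with independent coordinates, which a strategy can simulate privately. By Gram–Schmidt and dummy probes, we may then assume that there are exactly $k$ orthonormal probes $u_1,\dots,u_k$. For the analysis, extend them by an orthogonal unit vector $u_{k+1}$, chosen after $I$ is named, so that $b_I\in\operatorname{span}(u_1,\dots,u_{k+1})$.

Let $\xi_s=\langle u_s,g\rangle$. The private randomness and $\xi_1,\dots,\xi_{s-1}$ determine $u_s$. Given them, $\xi_s$ is standard Gaussian.

**A box moves little before it is measured.** For $i\in C$, let $\tau_i$ be the first $t$ with $\sum_{s\le t}\langle b_i,u_s\rangle^2>\delta$, or $\infty$ if there is none. Define
$$M_i(t)=\sum_{s\le t,\ s<\tau_i}\langle b_i,u_s\rangle\,\xi_s.$$
The coefficient of $\xi_s$, including the condition $s<\tau_i$, is determined before $\xi_s$ is seen. The squared coefficients sum to at most $\delta$. The maximal inequality for the exponential martingale gives
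$$\Pr\Big[\max_tM_i(t)>\Delta\Big]\le e^{-\Delta^2/(2\delta)}\le\zeta/n.$$
Let $E'$ be the event that $E$ holds and $M_i(t)\le\Delta$ for all $i$ and $t$. Then $\Pr[E']\ge\mu-\zeta$. On $E'$ we have $\tau_I\le k+1$, because otherwise $\langle b_I,g\rangle=M_I(k+1)\le\Delta<\theta_I+\Delta$.

**Choosing the prefix.** Consider the dyadic intervals $\{c2^j+1,\dots,(c+1)2^j\}$ contained in $[k+1]$. Their total length is at most $(k+1)\ell$, and every prefix of $[k+1]$ is a disjoint union of at most $\ell$ of them. For such an interval $J$ with last element $t$, let $E_J$ be the event that $E$ holds and
$$\sum_{s\in J}\langle b_I,u_s\rangle^2\ge\frac\delta\ell,\qquad\sum_{s<t}\langle b_I,u_s\rangle\,\xi_s\le\Delta.\tag{2}$$

On $E'$, one interval in the decomposition of $[\tau_I]$ satisfies the first inequality. It has $t\le\tau_I$, so the second sum equals $M_I(t-1)\le\Delta$. Hence $E'\subseteq\bigcup_JE_J$, and some $J$ has
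$$\Pr[E_J]\ge\frac{(\mu-\zeta)\,|J|}{(k+1)\ell}.$$
Fix this $J$ and its last element $t$. Fix values of the private randomness and of $\xi_1,\dots,\xi_{t-1}$ for which the conditional probability $p$ of $E_J$ is at least this large. The vectors $u_1,\dots,u_t$ are now fixed.

**Choosing the block.** Let $p_i$ be the conditional probability that $E_J$ holds and $I=i$. Apply Lemma 5 to the projection onto $\operatorname{span}\{u_s:s\in J\}$, with $d=|J|$ and $\lambda=\delta/\ell$. It gives a block $B$ with
$$\sum_{i\in B}p_i\ge\frac{p\,\delta^2}{|J|\,\ell^2(2+\ln n)}\ge\frac{2(\mu-\zeta)}K.$$

**Replaying the prefix.** Let $Q$ be the projection onto $\operatorname{span}(u_1,\dots,u_{t-1})$. Given an unconditioned standard Gaussian vector $g$, set
$$g'=\sum_{s<t}\xi_su_s+(g-Qg).$$
This vector has exactly the conditional law used above. The new strategy runs the old one on $g'$, with the fixed private randomness. The first $t-1$ answers are the fixed ones. Every later probe is orthogonal to $u_1,\dots,u_{t-1}$, so it can be answered by probing $g$.

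With probability at least $2(\mu-\zeta)/K$, the event $E_J$ holds for $g'$ and $I\in B$. In that case, (2) gives
$$\langle b_I,g\rangle=\langle b_I,g'\rangle-\sum_{s<t}\langle b_I,u_s\rangle\xi_s+\langle b_I,Qg\rangle\ge\theta_I+\langle b_I,Qg\rangle.$$
The vector $Qg$ is symmetric and independent of $g'$. The last term is therefore nonnegative with conditional probability at least $1/2$. ∎

### 4.3 Recursive Search

The algorithm does not know the competing strategy, so it cannot compute the block in Lemma 7 directly. It tries every block on simulated instances. The block sizes $N_1\le N_2\le\cdots$ are chosen in Section 4.4.

> **Search$_r(C)$**, for $|C|\le N_r$
>
> If $r=1$, open every box in $C$. Otherwise, repeat $T$ times:
>
> 1. Run Flatten$(C,N_{r-1})$ and compute the $N_{r-1}$-blocks of $C$.
> 2. For each block $B$, estimate the success probability of Search$_{r-1}(B)$ by simulating it on $O(L/\zeta^2)$ independent samples from the current posterior.
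> 3. Run Search$_{r-1}(B)$ on the real boxes, for the block with the largest estimate.

Step 2 opens no real box. By Hoeffding's inequality, all its estimates are within $\zeta$ of the truth with probability at least $1-\zeta$. In expectation, the chosen block's success probability is thus within $3\zeta$ of the best block's. For fixed $R$, the recursion has constant depth and polynomial branching, so it takes polynomial time.

**Lemma 8.** *Let $\zeta_r=(6K)^{r-1}\zeta$. Started after any history $H$, Search$_r(C)$ succeeds with probability at least*
$$w_H\big(C,(r-1)\Delta\big)-\zeta_r.$$

*Proof.* We use induction on $r$. For $r=1$, the algorithm succeeds whenever $C$ contains a good box.

Let $r\ge2$, and condition on $H$ throughout. Fix a strategy. Let $E$ be the event that it wins in $C$ with margin $(r-1)\Delta$, and let $\mu=\Pr[E]$. Let $q_t$ be the probability that the algorithm has succeeded after $t$ iterations.

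Let $H'$ be the history after Step 1 of iteration $t+1$. By (1) and Lemma 7, some block $B$ has
$$w_{H'}\big(B,(r-2)\Delta\big)\ge\frac{\Pr[E\mid H']-\zeta}{K}.$$
By induction and the accuracy of Step 2, the algorithm has succeeded by the end of this iteration with conditional probability at least
$$\frac{\Pr[E\mid H']}K-\zeta_{r-1}-4\zeta.$$

We integrate this bound over the histories with no success after $t$ iterations. The probability that $E$ holds and there is no such success is at least $\mu-q_t$. Therefore
$$\mu-q_{t+1}\le\Big(1-\frac1K\Big)(\mu-q_t)+\zeta_{r-1}+4\zeta.\tag{3}$$
Since $T\ge KL$, it follows that $\mu-q_T\le e^{-L}+K(\zeta_{r-1}+4\zeta)\le6K\zeta_{r-1}=\zeta_r$. ∎

### 4.4 Proof of $\tilde O(n^{1/3})$-Approximation

*Proof of Theorem 2.*

**Choosing the block sizes.** Let $M_d=n^{1/d}T^{(d-1)/2}$. For $d\ge2$, we have $M_d\le M_{d-1}$ exactly when $T^{d(d-1)/2}\le n$. Let $d\in[R]$ be the largest integer with $T^{d(d-1)/2}\le n$, and let $M=M_d$. Then $T^{d-1}\le M\le M_R$. If $d=1$, we open all $n=M$ boxes. Otherwise, $T\le n$.

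Define $y_0=1$ and $y_r=y_{r-1}M/T^{d-r}$. Then $1\le y_1\le\dots\le y_d=n$. Set $N_r=\lceil y_r\rceil$.

A run of Search$_d$ contains $T^{d-r}$ real calls at level $r$. Each opens at most $N_r/N_{r-1}$ boxes outside its recursive calls. This follows from Lemma 4 for $r\ge2$, and from $N_0=1$ for $r=1$. The total is at most
$$\sum_{r=1}^dT^{d-r}\cdot\frac{2y_r}{y_{r-1}}=2dM.$$

**Recovering the lost probability.** The full algorithm has $7L$ rounds. If, at the start of a round, some box is good with posterior probability 1, it opens that box and stops. Otherwise it discards the boxes that are good with probability 0. It recenters and rescales the remaining values and thresholds, so that the posterior becomes a fresh instance with unit vectors. It then runs Search$_d$ on all boxes of this instance.

Let $E$ be the event that a fixed $k$-probe strategy names a good box, and let $\mu=\Pr[E]$. By (1) and Lemmas 6 and 8, a round that starts after history $H$ succeeds with probability at least $(\Pr[E\mid H]-\zeta)/7-\zeta_d$. Here $\zeta_d\le n^{R-1}\zeta=n^{-3}$, since $6K\le T\le n$.

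The calculation in (3), with 7 in place of $K$, shows that the final success probability is at least
$$\mu-e^{-L}-\zeta-7\zeta_d\ge\mu-1/n.$$
The number of openings is $O(LM_R)$, as claimed. ∎

*Proof of Theorem 1.* With $R=3$, Theorem 2 uses at most $\gamma k$ openings, where $1\le\gamma=O(n^{1/3}\log^{10}n)$. Let $J=\lceil\log_2n\rceil$.

> **Doubling**
>
> 1. For $j=0,\dots,J-1$, call a box good if its volume is at most $\gamma2^j$. Run the algorithm of Theorem 2 with $k=2^j$, ignoring earlier stages. If it opens a good box, take that box and stop.
> 2. In stage $J$, open all boxes and take the minimum volume.

Let $Y=\max\{N^*,V^*/\gamma\}$, so $Y\ge1$. If $Y\le2^j$, the competing policy opens a box that is good for stage $j$ within $2^j$ openings. Hence we reach stage $j+1$ with probability at most $\Pr[Y>2^j]+1/n$.

A stage $j<J$ contributes at most $2\gamma2^j$, including any volume taken. Stage $J$ contributes at most $n+V^*\le\gamma2^J+V^*$. Thus
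$$\begin{aligned}\mathbf E[\mathrm{ALG}]&\le\mathbf E[V^*]+2\gamma\Big(1+\sum_{j=1}^J2^j\big(\Pr[Y>2^{j-1}]+1/n\big)\Big)\\&\le\mathbf E[V^*]+2\gamma\big(5+4\,\mathbf E[Y]\big)\\&\le18\gamma\,\mathbf E[N^*]+19\,\mathbf E[V^*].\qquad∎\end{aligned}$$

**Remark.** Theorem 2 also applies to Bayesian optimization with a budget. Suppose that box $i$ has a utility in $[0,1]$ that is a continuous increasing function of $X_i$. Run threshold search for each utility level $\eta,2\eta,\dots\le1$. Summing the tail probabilities shows that the best utility found has expectation at least that of any policy with $k$ openings, minus $\eta+1/n$. The number of openings grows by a factor of $1/\eta$.

## 5 Hardness of Approximation

The parameters of Section 4 are not used below. We assume the following conjecture for randomized algorithms, and only with $k_0$ a fixed power of $m$.

**Conjecture 9** (Hypergraph Dense versus Random; Chlamtáč, Dinitz, and Makarychev, 2017). *Fix an integer $q$ and $0<\beta<\alpha<q-1$. Let $k_0^{1+\beta}\le m^{(1+\alpha)/2}$. No polynomial-time algorithm distinguishes, with high probability, between the following $q$-uniform hypergraphs on $m$ vertices.*

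- *Random: each $q$-set is an edge independently with probability $m^{\alpha-(q-1)}$.*
- *Dense: the hypergraph is adversarial, and its densest subhypergraph on $k_0$ vertices has average degree $k_0^\beta$.*

### 5.1 Many Boxes in Few Dimensions

Fix $0<\eta<1/6$ and let $m$ be large. All boxes in this section have the threshold and volumes
$$\theta=\sqrt{2(1-4\eta)\ln m},\qquad v_i=m^{\theta+1-X_i}.\tag{4}$$
The volumes are jointly log-normal, and a box that is not good has volume greater than $m$.

**Lemma 10.** *Suppose that a set $F$ of at least $m^{1-2\eta}$ boxes has pairwise covariances at most $\rho=(\ln m)^{-2}$. Then*
$$\Pr\Big[\max_{i\in F}X_i<\theta+1\Big]\le e^{-\Omega(\ln^3m)},\qquad\mathbf E\Big[\min_{i\in F}v_i\Big]\le2.$$

*Proof.* Slepian's inequality states that, for centered Gaussian vectors with unit variances, increasing the covariances makes the maximum stochastically smaller. So we may bound the probability for the variables $\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_i$, where $Z$ and the $Z_i$ are independent standard Gaussians.

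Let $\theta'=\sqrt{2(1-3\eta)\ln m}$. Each $Z_i$ exceeds $\theta'$ with probability $m^{-1+3\eta-o(1)}$. The probability that none does is at most $\exp(-m^{\eta-o(1)})$. If one does, the maximum can be below $\theta+1$ only when
$$\sqrt\rho\,Z<\theta+1-\sqrt{1-\rho}\,\theta'=-\Omega(\sqrt{\ln m}).$$
This has probability $e^{-\Omega(\ln^3m)}$, which proves the first claim.

Outside this failure event, the minimum volume is at most 1. Also, $\mathbf E[v_i^2]=e^{O(\ln^2m)}$. By Cauchy–Schwarz, the failure event contributes $o(1)$ to the expected minimum. ∎

Let $D=\lceil6\ln^5n\rceil$, and draw $n$ independent uniform vectors $z_i\in\{\pm D^{-1/2}\}^D$. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$,
$$|\langle z_i,z_j\rangle|\le(\ln n)^{-2}\qquad\text{for all }i\ne j.\tag{5}$$

**Proposition 11.** *For every $\varepsilon>0$ and all large $n$, there is an instance in which the partially adaptive optimum is at least $n^{1-\varepsilon}$ times the fully adaptive optimum.*

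*Proof.* Take $a_i=z_i$ satisfying (5), and use (4) with $m=n$. A fully adaptive policy opens a basis of the $a_i$, computes all values, and opens the best box. By Lemma 10, its expected objective is at most $D+3$.

Each box is good with probability at most $n^{-1+4\eta}$. So the first $n^{1-5\eta}$ boxes of any fixed order include a good one with probability at most $n^{-\eta}$. Every partially adaptive policy therefore pays $\Omega(n^{1-5\eta})$. Take $\eta<\varepsilon/5$. ∎

### 5.2 The Reduction

We may assume $\varepsilon<1/2$. Given $0<\kappa\le1/4$, set
$$a=1/\sqrt\kappa\ge2,\qquad\eta=\varepsilon/6,\qquad s=\Big\lceil\frac{a+2}{6\eta}\Big\rceil,\qquad u=\lfloor m^{1-6\eta}\rfloor.$$
Choose a constant integer $q>\max\{a,s\}$ large enough that
$$\sqrt{2(1-4\eta)}-2\sqrt{2as/q}\ge\sqrt{2(1-5\eta)}.\tag{6}$$
Use Conjecture 9 with $\alpha=a-1$, $\beta=\alpha-\eta$, and $k_0=\lfloor m^{(1-\eta)/a}\rfloor$. Its size condition holds because $k_0^{1+\beta}\le m\le m^{a/2}$.

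Let the input hypergraph have $n$ edges. If $n$ is not within a factor of 2 of its expectation in the random case, we answer "dense". We may thus assume $n=\Theta(m^a)$.

Give each vertex $x$ an independent standard Gaussian vector $g_x\in\mathbb R^D$. Give the edges vectors $z_e$ satisfying (5). For each edge $e$, create a box with value
$$X_e=\frac1{\sqrt q}\sum_{x\in e}\langle z_e,g_x\rangle,$$
and use (4). The values have variance 1 and pairwise covariances at most $(\ln n)^{-2}\le(\ln m)^{-2}$.

**Lemma 12.** *In the dense case, some policy opens at most $n^\kappa$ boxes, succeeds with probability at least $1-1/n$, and has expected objective at most $n^\kappa$.*

*Proof.* The dense subhypergraph has at least $k_0^{a-\eta}/q\ge m^{1-2\eta}$ edges. Their vectors span a space of dimension at most $k_0D$. The policy opens a basis among them, computes all their values, and opens the best one. It uses at most $k_0D+1=o(m^{1/a})=o(n^\kappa)$ openings. Lemma 10 gives the remaining claims. ∎

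**Lemma 13.** *With high probability over the random hypergraph, every policy with at most $u/q$ openings succeeds with probability at most $m^{-\eta}+1/n$.*

*Proof.* Fix a set of $u$ vertices. The expected number of edges with at least $s$ vertices in it is at most
$$u^sm^{q-s}m^{a-q}\le m^{a-6\eta s}\le m^{-2}.$$
The edges are independent, so there are at least $u$ such edges with probability at most $m^{-2u}$. By a union bound over at most $m^u$ sets, with high probability every set of at most $u$ vertices has fewer than $u$ such edges. Fix a hypergraph with this property.

Whenever the policy opens a box, reveal the unrevealed vectors $g_x$ of its vertices, one at a time. Call an edge *touched* at the moment when its $s$-th vertex is revealed. At most $u$ vertices are revealed during the run, so fewer than $u$ edges are touched. Every opened edge is touched.

For the analysis, reveal all remaining vertices after the run. Write $X_e=A_e+B_e$, where $A_e$ is the contribution of the first $s$ revealed vertices of $e$. Each vertex is selected before its vector is seen, so $A_e$ is a centered Gaussian of variance $s/q$. With probability at least $1-1/n$, every edge therefore has
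$$A_e\le h:=2\sqrt{(s/q)\ln n}.$$

When $e$ is touched, $B_e$ is conditionally a centered Gaussian of variance at most 1. By (6) and $\ln n\le2a\ln m$, the conditional probability of $B_e\ge\theta-h$ is at most $m^{-1+5\eta}$. Summing over the edges in the order in which they are touched bounds the success probability by $u\,m^{-1+5\eta}+1/n$. ∎

*Proof of Theorem 3.* We have
$$n^{\sqrt\kappa-\varepsilon}=O(m^{1-a\varepsilon})=o(u/q).$$

For (b), simulate the supposed algorithm on $\lceil\log_2m\rceil$ independent samples of the instance, cutting each run off after $u/q$ openings. Answer "dense" if any run opens a good box. By Lemmas 12 and 13, the answer is correct with high probability in both cases. This contradicts Conjecture 9.

For (a), take $\kappa=1/4$. In the dense case, an $n^{1/4-\varepsilon}$-approximation has expected objective at most $n^{1/2-\varepsilon}=o(u/q)$. By Markov's inequality, its objective is at most $u/q<m$ with high probability. It then opens at most $u/q$ boxes, and the box it takes is good by (4). The same test again contradicts Conjecture 9. ∎

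## 6 Further Related Work

Chawla et al. (2023) also compete with fully adaptive policies for mixtures of a few well-separated product distributions. Yang et al. (2025) study Markovian correlation along precedence constraints.

Much of the theory of Gaussian process optimization bounds regret relative to the true maximum, in terms of properties of the kernel (e.g., Srinivas et al., 2010). Our benchmark is the best achievable policy, which remains meaningful when no policy can approach the maximum. Addario-Berry and Maillard (2020) determined the threshold that efficient search can reach in the continuous random energy model, a particular family of Gaussian processes on trees.

Flattening is a form of the variance-reduction designs used in active learning (Cohn, Ghahramani, and Jordan, 1996). Choosing actions by nested simulation follows the sparse sampling method of Kearns, Mansour, and Ng (2002). Reducing Pandora's Problem to threshold problems also appears in Chawla et al. (2020, 2023).

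The closest combinatorial relatives of our problem are Minimum $k$-Union and Red-Blue Set Cover. For the former, Chlamtáč, Dinitz, and Makarychev (2017) obtained the exponent $1/4$ in the number of sets, and showed that it is optimal under Conjecture 9. Our reduction starts from their hard distributions. For the latter, Chlamtáč, Makarychev, and Vakilian (2023) obtained the exponent $1/3$ by discarding high-degree elements and guessing one element of the optimum, together with a conditional lower bound of $1/4$.

## References

- L. Addario-Berry and P. Maillard. The algorithmic hardness threshold for continuous random energy models. *Mathematical Statistics and Learning*, 2020.
- N. Bansal, Z. Huang, and Z. Zhu. Optimal 4-approximation for the correlated Pandora's problem. arXiv:2509.17029, 2025.
- A. Bhaskara, M. Charikar, E. Chlamtáč, U. Feige, and A. Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. *STOC*, 2010.
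- S. Chawla, E. Gergatsouli, J. McMahan, and C. Tzamos. Approximating Pandora's box with correlations. *APPROX*, 2023.
- S. Chawla, E. Gergatsouli, Y. Teng, C. Tzamos, and R. Zhang. Pandora's box with correlations: learning and approximation. *FOCS*, 2020.
- E. Chlamtáč, M. Dinitz, and Y. Makarychev. Minimizing the union: tight approximations for small set bipartite vertex expansion. *SODA*, 2017.
- E. Chlamtáč, Y. Makarychev, and A. Vakilian. Approximating red-blue set cover and minimum monotone satisfying assignment. *APPROX*, 2023.
- D. Cohn, Z. Ghahramani, and M. Jordan. Active learning with statistical models. *Journal of Artificial Intelligence Research*, 1996.
- E. Gergatsouli and C. Tzamos. Weitzman's rule for Pandora's box with correlations. *NeurIPS*, 2023.
- M. Kearns, Y. Mansour, and A. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. *Machine Learning*, 2002.
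- Z. Scully and A. Terenin. The Gittins index: a design principle for decision-making under uncertainty. arXiv:2506.10872, 2025.
- N. Srinivas, A. Krause, S. Kakade, and M. Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. *ICML*, 2010.
- M. Weitzman. Optimal search for the best alternative. *Econometrica*, 1979.
- Q. Xie, R. Astudillo, P. Frazier, Z. Scully, and A. Terenin. Cost-aware Bayesian optimization via the Pandora's Box Gittins index. *NeurIPS*, 2024.
- Y. Yang, R. Zhang, J. Morgenstern, and H. Xu. Markovian Pandora's box. arXiv:2502.00228, 2025.
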